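\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Exp}{\mathbb E}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cP}{\mathcal P}
\newcommand{\sL}{\mathscr L}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Memory loss in the periodic Ehrenfest model]{A short proof of memory loss\\ in the periodic Ehrenfest model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
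Lutsko and Marklof showed that the periodic Ehrenfest model with nonresonant polyhedral scatterers has a Markovian Boltzmann--Grad limit, governed by a generalised linear Boltzmann equation. We give a short, self-contained proof that avoids Ratner's measure classification. The independence behind the Markov property is derived from the Howe--Moore theorem and the pointwise ergodic theorem.
\end{abstract}

\maketitle

\section{Introduction}

In the wind-tree model of P.~and T.~Ehrenfest \cite{EE11}, point particles bounce off fixed parallel squares; in the gas of Lorentz \cite{Lor05} the obstacles are balls. For randomly placed obstacles, Gallavotti \cite{Gal69} derived the linear Boltzmann equation at low density. For balls centred on a lattice that equation fails, and the limit becomes Markovian only after the state space is enlarged \cite{CG10,MS10,MS11}. Lutsko and Marklof \cite{LM26} recently obtained such a limit for polyhedra centred on a lattice.

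Our aim is a simpler proof of their theorem. Let $\sL\subset\R^d$ be a lattice of covolume one, and let $\cP$ be a bounded open convex polyhedron of volume one that contains the origin. The scatterers are the sets $m+\rho\cP$ with $m\in\sL$, and space and time are measured in units of $\rho^{1-d}$. The \emph{lifted flow} records the position $Q$, the velocity $V$, the time $\xi$ to the next collision and the impact parameter $W$ of that collision. Section~\ref{sec:setting} gives the details, and nonresonance is defined in Section~\ref{sec:nonres}.

\begin{theorem}[Lutsko--Marklof]\label{thm:main}
Suppose that $d\geq3$, that $\cP$ is $\sL$-nonresonant, and that the initial point $(Q,V)$ has an absolutely continuous law. As $\rho\to0$, the finite-dimensional distributions of the lifted flow converge to those of a time-homogeneous Markov process. This process has a density $f(t,Q,V,\xi,W)$, which satisfies
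\begin{equation}\label{eq:GLB}
 (\partial_t+V\cdot\nabla_Q-\partial_\xi)f=\mathcal C_{\cP}f
\end{equation}
in the sense of distributions on $t,\xi>0$, with $\mathcal C_{\cP}$ given by \eqref{eq:C}.
\end{theorem}

The proof in \cite{LM26} unfolds the reflections into a family of incommensurable lattices. It then quotes their joint equidistribution from Marklof and Str\"ombergsson \cite{MS14}; the case of two lattices is in \cite{Mar10}. That result rests on Ratner's measure classification \cite{Rat91} and on a theorem of Shah \cite{Sha96}. The proof also draws on \cite{MS10} for affine lattices and on \cite{MS11} for the passage to continuous time. We keep the unfolding and the kernels, but quote none of these results. Beyond textbook probability and Kronecker's theorem, we use only Siegel's mean value formula, the Howe--Moore theorem and Wiener's ergodic theorem.

The main step is a direct proof of joint equidistribution. If two lattices remain correlated in the limit, polynomial divergence makes the second a function of the first with positive probability, up to a unipotent shear. The stabiliser of the first lattice produces infinitely many copies of the second, and no two copies can be the same function of the first. The probability in question is therefore an integrable function on a quotient of $\SL(d,\R)$ of infinite volume. It is invariant under a noncompact subgroup, so it vanishes. No invariant measure has to be identified.

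The rest is a coupling. Averaging over the initial position removes the need for equidistribution of affine lattices. One application of Skorokhod's theorem then makes whole trajectories converge, so that no truncation or tail estimate for the billiard is needed. The equation follows from a decomposition at the last collision, without regularity assumptions on $f$.

Several ingredients adapt known ideas. Lemma~\ref{lem:drift} is a version of Ratner's shearing argument for joinings \cite{Rat83}; see also \cite{Wit85} and \cite[Section~1.5]{Mor05}. Its use for three or more lattices is in the spirit of \cite{RT06}. Lemma~\ref{lem:sep} is an elementary case of the polynomial growth estimates behind linearisation \cite{DM93}. A different direct argument, for orbit closures in products of compact quotients of $\SL_2$, is given in \cite{Sha09}. We have not found in the literature the summation over cosets that finishes the proof of Theorem~\ref{thm:equi}.

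Sections~\ref{sec:setting} and~\ref{sec:first} describe the billiard and a single flight, and Section~\ref{sec:nonres} contains the arithmetic. Joint equidistribution is proved in Section~\ref{sec:equi}, convergence of the flow in Section~\ref{sec:macro}, and the Markov property and \eqref{eq:GLB} in Section~\ref{sec:markov}. Results of \cite{LM26} that are not part of Theorem~\ref{thm:main}, such as the genericity of nonresonance and the limit laws for a fixed microscopic starting point, are neither used nor reproved.

\subsection*{Declaration of AI use}
This paper, including its proofs, was written by an AI system.

\section{The dynamical setting}\label{sec:setting}

Vectors are rows, $G=\SL(d,\R)$ acts on the right, and $\sL=\Z^dM_0$ with $M_0\in G$. Let $F_\ell$ be the relatively open facets of $\cP$, with outer unit normals $n_\ell$ and reflections $R_\ell=I-2\,{}^tn_\ell n_\ell$. For $x\in F_\ell$ we also write $n_x$ and $R_x$. Given a unit vector $v$, let $\partial_\pm(v)$ be the union of the facets with $\pm v\cdot n_\ell>0$. The flux measure on $\partial_-(v)$ is $dA_v(x)=|v\cdot n_x|\,dA(x)$, where $dA$ is surface measure. A collision with incoming velocity $v$ is \emph{regular} if it occurs at $m+\rho x$ with $m\in\sL$ and $x\in\partial_-(v)$. The outgoing velocity is then $vR_x$.

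For a unit speed billiard trajectory $(q(\cdot),v(\cdot))$, the lifted flow is
\[
 \Xi^\rho(t)=\bigl(\rho^{d-1}q(\rho^{1-d}t),\,v(\rho^{1-d}t),\,\xi,\,x\bigr),
\]
where the next collision occurs after macroscopic time $\xi>0$ at a point $m+\rho x$. If the particle starts inside a scatterer, or if the collisions involved are missing or irregular, give $\Xi^\rho(t)$ any value. We will see that this has vanishing probability. With $\omega$ the uniform probability measure on the sphere, the state space and its reference measure are
\[
 \mathcal X=\{(Q,V,\xi,x):\xi>0,\ x\in\partial_-(V)\},\qquad
 d\sigma=dQ\,d\omega(V)\,d\xi\,dA_V(x).
\]

Choose $K(v)\in\SO(d)$ with $vK(v)=e_1$, depending smoothly on $v$ except at one direction. Let $\pi_v(x)$ be the orthogonal projection of $xK(v)$ to $E=e_1^\perp$, and put $B_v=-\pi_v(\cP)$. The map $x\mapsto b=-\pi_v(x)$ sends $\partial_-(v)$ bijectively onto an open conull subset of $B_v$, and takes $dA_v$ to $db$. The impact parameter of $x\in F_\ell$ is $W=(\ell,b)$. Off null sets, the passage from $x$ to $W$ is a measure-preserving homeomorphism of state spaces, so we work with $x$ throughout.

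Put $D_\rho=\operatorname{diag}(\rho^{d-1},\rho^{-1},\dots,\rho^{-1})$. A free particle that leaves $m+\rho x$ with velocity $v$ is at $m'+\rho p$ after macroscopic time $t$ if and only if
\begin{equation}\label{eq:flight}
 (m'-m)K(v)D_\rho=\bigl(t+\rho^d(x-p)\cdot v\bigr)e_1+\pi_v(x)-\pi_v(p).
\end{equation}

\section{The law of a single flight}\label{sec:first}

Let $X$ be the space of lattices of covolume one, and $\mu$ its $G$-invariant probability measure. By uniqueness, $\mu$ is also invariant under matrices of determinant $-1$. Let $\Lambda=\Z^dM$ have law $\mu$, and let $\theta$ be independent and uniform on $[0,1)^d$. We consider two random sets:
\[
 \text{(a)}\quad\Pi=\Lambda\setminus\{0\},\qquad\qquad
 \text{(b)}\quad\Pi=(\Z^d+\theta)M.
\]
In both cases the expected number of points of $\Pi$ in a Borel set equals its volume. For (a) this is Siegel's formula \cite{Sie45}, and for (b) it follows by averaging over $\theta$. Disintegration therefore gives a probability kernel $y\mapsto\Prob_y$ such that, for measurable $\phi\geq0$,
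\begin{equation}\label{eq:palm}
 \Exp\sum_{y\in\Pi}\phi(y,\Pi)=\int_{\R^d}\Exp_y\,\phi(y,\Pi)\,dy.
\end{equation}
Let $\mathfrak Z_v(\xi)=\{te_1+b:0<t<\xi,\ b\in B_v\}$. In case (a), for $z\in E$, put
\[
 \Phi_{0,v}(\xi,b,z)=\Prob_{\xi e_1+b+z}\{\Pi\cap(z+\mathfrak Z_v(\xi))=\varnothing\}.
\]
The same formula in case (b), with $z=0$, defines $\Phi_v(\xi,b)$. These Borel functions take values in $[0,1]$, and they are the kernels of \cite{LM26}.

We call $(\xi,x)\in\R_{>0}\times\partial_-(v)$ the \emph{first hit} of $(\Pi,v,z)$ if the closure of $z+\mathfrak Z_v(\xi)$ meets $\Pi$ exactly in the point $\xi e_1+z-\pi_v(x)$.

\begin{lemma}\label{lem:hit}
For fixed $v$ and $z$, the first hit exists almost surely. Its density with respect to $d\xi\,dA_v(x)$ is $\Phi_{0,v}(\xi,-\pi_v(x),z)$ in case {\rm(a)}, and $\Phi_v(\xi,-\pi_v(x))$ in case {\rm(b)} with $z=0$.
\end{lemma}

\begin{proof}
Almost surely the coordinates of $e_1M^{-1}$ are rationally independent. By Kronecker's theorem every ray parallel to $e_1$ is then dense modulo $\Lambda$, so $z+\mathfrak Z_v(\infty)$ meets $\Pi$. Almost surely $\Lambda\cap E=\{0\}$, so the points of $\Pi$ have distinct first coordinates. Also $\Pi$ almost surely misses the null set of points in the closed tube that are not of the form $\xi e_1+z-\pi_v(x)$ with $\xi>0$ and $x\in\partial_-(v)$. Hence the first hit exists. It comes from the only point $y=\xi e_1+b+z$ of $\Pi$ in the tube for which $z+\mathfrak Z_v(\xi)$ misses $\Pi$, and \eqref{eq:palm} gives its law.
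\end{proof}

The next lemma is deterministic, and $\rho$ tends to zero along a sequence.

\begin{lemma}\label{lem:stable}
A particle leaves $m^\rho+\rho x^\rho$ with velocity $v^\rho$, where $x^\rho\to x$, $v^\rho\to v$ and $K$ is continuous at $v$. Suppose that
\[
 (\sL-m^\rho)K(v^\rho)D_\rho=(\Z^d+\theta)M^\rho,\qquad M^\rho\to M\in G,
\]
and that either {\rm(a)} $\theta=0$ and $x^\rho\in\partial_+(v^\rho)$, or {\rm(b)} $x^\rho=0$. Define $\Pi$ accordingly. If $(\Pi,v,\pi_v(x))$ has first hit $(\xi,x')$, then for small $\rho$ the particle starts outside the scatterers and its next collision is regular. The macroscopic time and impact point of that collision converge to $(\xi,x')$.
\end{lemma}

\begin{proof}
In case (a), convexity prevents a return to the scatterer at $m^\rho$, so we discard it. For small $\epsilon>0$, the closure of $\pi_v(x)+\mathfrak Z_v(\xi+\epsilon)$ still contains just one point $y$ of $\Pi$. By \eqref{eq:flight}, any scatterer touched by the free ray at a time in $[0,\xi+\epsilon]$ has its transformed centre within $o(1)$ of this compact set. For small $\rho$ the only candidate is therefore the centre that tends to $y$.

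For this centre, solve \eqref{eq:flight} with $p$ in the hyperplane of the facet containing $x'$. On that hyperplane $\pi_v$ is an affine isomorphism onto $E$, so the solution $(t,p)$ tends to $(\xi,x')$. Thus $p$ eventually lies in the same open incoming facet, and by convexity the ray enters the scatterer there.
\end{proof}

\section{Nonresonance and incommensurable lattices}\label{sec:nonres}

A word $\ell_1\cdots\ell_r$ is \emph{reduced} if $\ell_i\neq\ell_{i+1}$ for all $i$. Following \cite{LM26}, we call $\cP$ \emph{$\sL$-nonresonant} if $M_0R_{\ell_1}\cdots R_{\ell_r}M_0^{-1}$ is never a real multiple of a rational matrix when the word is reduced and nonempty. Let $\mathcal R$ be the countable group generated by the $R_\ell$. Lattices $L,L'\in X$ are \emph{incommensurable} if $\Q L'\neq c\,\Q L$ for every real $c$.

\begin{lemma}\label{lem:arith}
{\rm(i)} If $\cP$ is $\sL$-nonresonant, then distinct reduced words give distinct elements of $\mathcal R$, and the lattices $\sL R^{-1}$, $R\in\mathcal R$, are pairwise incommensurable.

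{\rm(ii)} If $L,L'$ are incommensurable, then $L'$ has an infinite orbit under the stabiliser of $L$ in $G$.
\end{lemma}

\begin{proof}
(i) If $R,R'$ come from distinct reduced words, then $R^{-1}R'$ comes from a nonempty reduced word. The equality $\Q\sL R^{-1}=c\,\Q\sL R'^{-1}$ would make $c^{-1}M_0R^{-1}R'M_0^{-1}$ rational.

(ii) We may take $L=\Z^d$. Suppose the orbit is finite, and let $e_{ij}$ be the matrix units. For each $i\neq j$, some power $I+ke_{ij}$ of $I+e_{ij}$, with $k\geq1$, fixes $L'$. So $\Q L'$ is stable under these $e_{ij}$, and hence under all rational matrices. If $c$ is a nonzero coordinate of a vector in $L'$, then $c\,\Q^d\subset\Q L'$. Equality holds by dimension, a contradiction.
\end{proof}

\section{Product equidistribution from mixing}\label{sec:equi}

We use two classical theorems.

\smallskip\noindent\emph{Howe--Moore} \cite{HM79}. In a continuous unitary representation of $G$ without nonzero invariant vectors, all matrix coefficients vanish at infinity. In particular, $G$ acts mixingly on $(X,\mu)$.

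\smallskip\noindent\emph{Wiener} \cite{Wie39}, \cite[Chapter~10]{Kal02}. Let $\R^k$ act measurably on a probability space, preserving the measure, and let $C\subset\R^k$ be a nondegenerate closed box containing $0$. The orbit averages over $nC$ of a bounded function converge almost everywhere, as $n\to\infty$, to its conditional expectation on the invariant sets.

\smallskip
The following statement is known \cite[Section~6]{MS14}; the point here is the proof.

\begin{theorem}\label{thm:equi}
Let $L_1,\dots,L_N\in X$ be pairwise incommensurable. For $\phi\in L^1(G)$ and $\psi_1,\dots,\psi_N\in C_b(X)$,
\[
 \lim_{\rho\to0}\int_G\phi(g)\prod_{i=1}^N\psi_i(L_igD_\rho)\,dg
 =\int_G\phi(g)\,dg\ \prod_{i=1}^N\mu(\psi_i).
\]
\end{theorem}

For $N=1$ this is mixing, since $\phi$ projects to a function in $L^1(X)$. To prepare for the general case, put
\[
 u(s)=\begin{pmatrix}1&s\\0&I\end{pmatrix},\qquad \bar u(s)={}^tu(s),\qquad U=\{u(s):s\in\R^{d-1}\}.
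\]
Then
\begin{equation}\label{eq:commute}
 D_\rho u(s)=u(\rho^ds)D_\rho,\qquad \bar u(s)D_\rho=D_\rho\bar u(\rho^ds),
\end{equation}
and, in blocks of sizes $1$ and $d-1$,
\begin{equation}\label{eq:conj}
 u(-s)\begin{pmatrix}a&b\\c&H\end{pmatrix}u(s)
 =\begin{pmatrix}a-sc&b+s(aI-H)-(sc)s\\c&H+cs\end{pmatrix}.
\end{equation}
In this section $|\cdot|$ denotes the largest absolute value of an entry.

Let $\mathcal S\subset X$ be countable. Write points of $X^{\mathcal S}$ as $\lambda=(\lambda_L)_{L\in\mathcal S}$, let $G$ act diagonally, and put $Z_\rho(g)=(LgD_\rho)_{L\in\mathcal S}$. If $g$ is random with a positive density, the laws of $(g,Z_\rho(g))$ are tight as $\rho\to0$, by the case $N=1$. Along a subsequence of any given sequence $\rho\to0$ they converge. Disintegrating the limit gives probability measures $\nu_g$ on $X^{\mathcal S}$ with
\begin{equation}\label{eq:young}
 \int_G\phi(g)\Psi(Z_\rho(g))\,dg\longrightarrow\int_G\phi(g)\nu_g(\Psi)\,dg
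\end{equation}
for all $\phi\in L^1(G)$ and $\Psi\in C_b(X^{\mathcal S})$. For almost every $g$ they have the following properties.
\begin{enumerate}
\item[(P1)] $\nu_g$ is $U$-invariant.
\item[(P2)] $\nu_{g\bar u(s)}=\nu_g$, for any fixed $s$.
\item[(P3)] For fixed $\gamma\in G$ with $L,L',L\gamma,L'\gamma\in\mathcal S$, the law of $(\lambda_L,\lambda_{L'})$ under $\nu_{\gamma g}$ is the law of $(\lambda_{L\gamma},\lambda_{L'\gamma})$ under $\nu_g$.
\end{enumerate}
Indeed, \eqref{eq:commute} gives $Z_\rho(g)u(s)=Z_\rho(gu(\rho^ds))$, and translation is continuous on $L^1(G)$; this proves (P1). It also gives $Z_\rho(g\bar u(s))=Z_\rho(g)\bar u(\rho^ds)$, which proves (P2) on taking $\Psi$ to be a finite product of functions in $C_c(X)$. Property (P3) is the substitution $g\mapsto\gamma g$.

The first lemma says that distinct lattices stay apart in the limit.

\begin{lemma}\label{lem:sep}
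If $L,L'\in\mathcal S$ are distinct, then $\nu_g\{\lambda_{L'}\in\lambda_LU\}=0$ for almost every $g$.
\end{lemma}

\begin{proof}
Let $C_0=[0,1)^{d-1}$. Let $\eta(r)$ be the supremum of $\vol\{s\in C_0:|p(s)|\leq r\}$ over polynomials $p$ of degree at most two with $\sup_{C_0}|p|\geq1$. It suffices to consider $\sup_{C_0}|p|=1$. These polynomials form a compact set and have null zero sets, so $\eta(r)\to0$ as $r\to0$.

Put $\Omega_\delta=\{h\in G:|h-I|<\delta\}$. Given $\epsilon>0$, choose a compact $X_0\subset X$ whose interior has measure greater than $1-\epsilon$. Choose $\delta<\frac12$ so that $h\mapsto\Lambda h$ is injective on $\Omega_\delta$ for every $\Lambda\in X_0$. Fix $g\in G$ and $0<r<1$, and let $\mathcal E$ be the set of $s\in C_0$ with
\[
 Lgu(s)D_\rho\in X_0,\qquad L'gu(s)D_\rho\in Lgu(s)D_\rho\,\Omega_{r\delta}.
\]
We claim that $\vol(\mathcal E)\leq2^{d-1}\eta(r)$ for all small $\rho$.

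The elements of $G$ that carry $Lgu(s)D_\rho$ to $L'gu(s)D_\rho$ are
\[
 h_M(s)=D_\rho^{-1}u(-s)Mu(s)D_\rho,\qquad M\in\mathcal M=\{M\in G:LgM=L'g\}.
\]
For small $\rho$, no $h_M$ maps all of $C_0$ into $\Omega_\delta$. Indeed, the upper right block of $h_M(s)$ is $\rho^{-d}$ times the one in \eqref{eq:conj}. Its boundedness on $C_0$ would give $M=aI+O(\rho^d)$, and the corner entry of $h_M(0)$ would give $|a-1|<\frac12$. Since $\det M=1$, we would have $M=I+O(\rho^d)$. But $\mathcal M$ is closed and does not contain $I$.

For $s\in\mathcal E$, take $M$ with $h_M(s)\in\Omega_{r\delta}$. Let $C\ni s$ be the largest dyadic subcube of $C_0$ that $h_M$ maps into $\Omega_\delta$. Then $C\neq C_0$, and some entry $p$ of $(h_M-I)/\delta$ reaches absolute value one on the parent of $C$. By the injectivity above, $h_M(s')\in\Omega_{r\delta}$ for every $s'\in\mathcal E\cap C$, so $|p|<r$ on $\mathcal E\cap C$. Hence $\vol(\mathcal E\cap C)\leq2^{d-1}\eta(r)\vol(C)$. The maximal cubes among these are disjoint and cover $\mathcal E$, which proves the claim.

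Now let $g$ be random with a positive density, let $s$ be independent and uniform on $C_0$, and let $\phi>0$ be the density of $gu(s)$. The claim, Fatou's lemma and the case $N=1$ give
\[
 \limsup_{\rho\to0}\int_G\phi(g)\,\mathbf 1\{L'gD_\rho\in LgD_\rho\Omega_{r\delta}\}\,dg\leq\epsilon+2^{d-1}\eta(r).
\]
Here $\rho$ runs through all positive reals, so we may replace it by $\tau\rho$ for any fixed $\tau>0$. This replaces $\Omega_{r\delta}$ by the open set $D_\tau\Omega_{r\delta}D_\tau^{-1}$, which contains $u(s)$ for $|s|<r\delta\tau^d$. By \eqref{eq:young} and the portmanteau theorem,
\[
 \int_G\phi(g)\,\nu_g\{\lambda_{L'}=\lambda_Lu(s)\text{ for some }|s|<r\delta\tau^d\}\,dg\leq\epsilon+2^{d-1}\eta(r).
\]
Let $\tau\to\infty$, then $r\to0$, then $\epsilon\to0$.
\end{proof}

The second lemma says that a correlation lets the first lattice determine the second, up to $U$ and countably many choices. Let $N\geq2$ and $\Psi=\psi_1\otimes\dots\otimes\psi_N$, where the $\psi_i\in C_b(X)$ are real with $\mu(\psi_i)=0$. Call a probability measure on $X^N$ \emph{admissible} if its projection to the last $N-1$ factors is $\mu^{\otimes(N-1)}$.

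\begin{lemma}\label{lem:drift}
There are Borel sets $\mathcal A_1,\mathcal A_2,\dots\subset X^N$, depending only on $\Psi$, with these properties.

{\rm(i)} If $\lambda,\lambda'\in\mathcal A_j$ and $\lambda_1=\lambda_1'$, then $\lambda_2'\in\lambda_2U$.

{\rm(ii)} If $\nu$ is admissible and $U$-invariant, and $\nu(\mathcal A_j)=0$ for all $j$, then $\nu(\Psi)=0$.
\end{lemma}

\begin{proof}
Let $\kappa$ be the standard Gaussian measure on $\R^{d-1}$. For $n\in\mathbb N$, let $\kappa_n(\lambda)$ be the image of $\kappa$ under $s\mapsto(s,\lambda u(ns))$. Let $\mathcal A$ be the Borel set of $\lambda\in X^N$ for which $\kappa_n(\lambda)$ converges weakly to a product $\kappa\otimes\beta_\lambda$, with $\beta_\lambda$ admissible and $\beta_\lambda(\Psi)\neq0$.

Let $\nu$ be admissible and $U$-invariant. Apply Wiener's theorem to a countable dense subset of $C_c(X^N)$ and to the rational boxes containing $0$, whose indicators span a dense subspace of $L^1(\R^{d-1})$. It shows that $\kappa_n(\lambda)\to\kappa\otimes\beta_\lambda$ for $\nu$-almost every $\lambda$, where $\beta_\lambda$ is the conditional law given the invariant sets. Almost every $\beta_\lambda$ is admissible, because $U$ is mixing, hence ergodic, on $X^{N-1}$. Since $\nu=\int\beta_\lambda\,d\nu$, we see that $\nu(\mathcal A)=0$ implies $\nu(\Psi)=0$. It remains to cover $\mathcal A$ by countably many Borel sets satisfying (i).

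Using a metric on $X^N$ and the Prokhorov metric on measures, put
\[
 \Delta(\lambda,\lambda')=\dist(\lambda,\lambda')+\sup_n\dist\bigl(\kappa_n(\lambda),\kappa_n(\lambda')\bigr).
\]
The convergent sequences in a separable metric space are separable for the supremum metric. So $(\mathcal A,\Delta)$ is separable, and its balls are Borel in $X^N$. It is therefore enough to show that each $\lambda\in\mathcal A$ is the centre of a ball satisfying (i).

Suppose not. Then there are $\lambda^k,\tilde\lambda^k\in\mathcal A$, both $\Delta$-convergent to $\lambda$, with $\tilde\lambda_1^k=\lambda_1^k$ and $\tilde\lambda_2^k\notin\lambda_2^kU$. Write $\tilde\lambda^k=\lambda^kh_k$, where $h_k\in\{I\}\times G^{N-1}$ tends to the identity. By \eqref{eq:conj}, an element near $I$ that commutes with $U$ lies in $U$. Hence for large $k$ the polynomial $p_k(s)=u(-s)h_ku(s)$, of degree at most two, is not constant.

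Let $n_k$ be the least positive integer with $\max_{|s|\leq n_k}|p_k(s)-I|\geq1$. Then $n_k\to\infty$, and $|p_k(n_ks)-I|<1$ for $|s|\leq\frac12$ and large $k$. Along a subsequence, $p_k(n_ks)$ thus converges locally uniformly to a polynomial $p:\R^{d-1}\to\{I\}\times G^{N-1}$. It satisfies $p(0)=I$ and $\max_{|s|\leq1}|p(s)-I|\geq1$, so it is unbounded. Now
\[
 \tilde\lambda^ku(n_ks)=\lambda^ku(n_ks)\,p_k(n_ks),
\]
while $\kappa_{n_k}(\lambda^k)$ and $\kappa_{n_k}(\tilde\lambda^k)$ both tend to $\kappa\otimes\beta_\lambda$, by the definition of $\Delta$. So $\kappa\otimes\beta_\lambda$ is invariant under $(s,y)\mapsto(s,yp(s))$. For almost every $s$, and by continuity for every $s$, this gives
\[
 \beta_\lambda(\Psi)=\int\Psi(yp(s))\,d\beta_\lambda(y)
 =\int_{X^{N-1}}\chi(y_2,\dots,y_N)\prod_{i=2}^N\psi_i\bigl(y_i\,p^{(i)}(s)\bigr)\,d\mu^{\otimes(N-1)}.
\]
Here $p^{(i)}$ are the components of $p$, and $\chi$ is the conditional expectation of $\psi_1(y_1)$ given $y_2,\dots,y_N$ under $\beta_\lambda$. Let $s$ vary so that one component $p^{(i)}(s)$ tends to infinity. Approximating $\chi$ in $L^2$ by sums of product functions, we see from mixing that the last integral tends to zero. This contradicts $\beta_\lambda(\Psi)\neq0$.
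\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equi}]
We use induction on $N\geq2$. By the inductive hypothesis we may assume that the $\psi_i$ are real with mean zero. Let $\Gamma$ be the stabiliser of $L_1$ in $G$, and take $\mathcal S=\{L_1,\dots,L_N\}\cup L_2\Gamma$. Pass to a subsequence as in \eqref{eq:young}, and let $\bar\nu_g$ be the law of $(\lambda_{L_1},\dots,\lambda_{L_N})$ under $\nu_g$. For almost every $g$ it is $U$-invariant, and any $N-1$ of its coordinates have law $\mu^{\otimes(N-1)}$. By Lemma~\ref{lem:drift}(ii) it suffices to show, for each $j$, that
\[
 w(g)=\bar\nu_g(\mathcal A_j)
\]
vanishes almost everywhere.

Let $N\geq3$. Given the first coordinate, the second has law $\mu$, and on $\mathcal A_j$ it is confined to a single $U$-orbit. Such orbits are $\mu$-null, so $w=0$.

Let $N=2$, and let $\Gamma'$ be the stabiliser of $L_2$ in $\Gamma$. By (P3),
\[
 w(\gamma g)=\nu_g\{(\lambda_{L_1},\lambda_{L_2\gamma})\in\mathcal A_j\}\qquad(\gamma\in\Gamma).
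\]
In particular $w$ is a function on $\Gamma'\backslash G$. Distinct cosets $\Gamma'\gamma$ give distinct lattices $L_2\gamma$. By Lemmas~\ref{lem:drift}(i) and~\ref{lem:sep}, the corresponding events are disjoint up to $\nu_g$-null sets. Hence $\sum_{\gamma\in\Gamma'\backslash\Gamma}w(\gamma g)\leq1$ almost everywhere, and
\[
 \int_{\Gamma'\backslash G}w^2\leq\int_{\Gamma'\backslash G}w\leq\vol(\Gamma\backslash G)<\infty.
\]
By Lemma~\ref{lem:arith}(ii), $\Gamma'\backslash G$ has infinite volume, so $L^2(\Gamma'\backslash G)$ has no nonzero $G$-invariant vector. By (P2), $w$ is fixed by every $\bar u(s)$. The Howe--Moore theorem gives $w=0$.
\end{proof}

For the billiard we need the following form, with one lattice for each velocity that the particle can acquire.

\begin{corollary}\label{cor:env}
Let $\cP$ be $\sL$-nonresonant, let $(Q,V)$ have an absolutely continuous law, and put $\Lambda_R^\rho=\sL K(VR)D_\rho$. Then $(Q,V,(\Lambda_R^\rho)_{R\in\mathcal R})$ converges in law to $(Q,V,(\Lambda_R)_{R\in\mathcal R})$, where the $\Lambda_R$ have law $\mu$ and are independent of each other and of $(Q,V)$.
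\end{corollary}

\begin{proof}
Take an independent $p$ with an absolutely continuous law on the group $\{p\in G:e_1p\in\R_{>0}e_1\}$, and put $g=K(V)p$. Away from the singular direction of $K$, the map $(v,p)\mapsto K(v)p$ is a diffeomorphism onto an open subset of $G$, so $g$ has a density. The matrix $p_R=g^{-1}RK(VR)$ has determinant $\pm1$ and preserves the line $\R e_1$. Hence $D_\rho^{-1}p_RD_\rho$ tends to the block diagonal part $p_R^0$ of $p_R$. Moreover
\[
 \Lambda_R^\rho=(\sL R^{-1}gD_\rho)(D_\rho^{-1}p_RD_\rho).
\]
Put $\zeta=(Q,V,(p_R)_R)$. For bounded $\chi$, apply Theorem~\ref{thm:equi} and Lemma~\ref{lem:arith}(i), taking for $\phi$ the density of $g$ times $\Exp[\chi(\zeta)\mid g]$. This shows that, jointly with $\zeta$, the lattices $\sL R^{-1}gD_\rho$ converge in law to lattices of law $\mu$ that are independent of each other and of $\zeta$. Multiplying these by $p_R^0$ does not change their conditional law given $\zeta$.
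\end{proof}

\section{The macroscopic limit}\label{sec:macro}

Define a process $\Xi$ on $\mathcal X$ as follows. From $(Q,V,\xi,x)$ it moves along $(Q+tV,V,\xi-t,x)$ for $t<\xi$. At time $\xi$ it jumps to $(Q+\xi V,v,\xi',x')$, where $v=VR_x$. Given the past, $(\xi',x')$ has density
\begin{equation}\label{eq:k}
 k(v,x;\xi',x')=\Phi_{0,v}\bigl(\xi',-\pi_v(x'),\pi_v(x)\bigr)
\end{equation}
with respect to $d\xi'\,dA_v(x')$, a probability density by Lemma~\ref{lem:hit}. The rule is then repeated. The $j$th flight has velocity $v_{j-1}$, duration $\xi_j$ and impact point $x_j$. It ends at time $T_j$ in position $Q_j$, and $T_0=0$. Since $k\leq1$, for every initial state we have
\begin{equation}\label{eq:count}
 \Prob\{T_{n+1}\leq t\}\leq\Prob\{\xi_2+\dots+\xi_{n+1}\leq t\}\leq\frac{(t\,|\partial\cP|)^n}{n!},
\end{equation}
where $|\partial\cP|$ is the surface area. Thus $\Xi$ is defined for all time, with a finite expected number of jumps in bounded intervals.

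\begin{theorem}\label{thm:limit}
Let $\cP$ be $\sL$-nonresonant, and let the initial point of the billiard have law $f_{\rm in}\,dQ\,d\omega$. Start $\Xi$ with $\sigma$-density $f_{\rm in}(Q,V)\Phi_V(\xi,-\pi_V(x))$. If $t_i^\rho\geq0$ and $t_i^\rho\to t_i$ for $1\leq i\leq n$, then $(\Xi^\rho(t_i^\rho))_{i\leq n}$ converges in law to $(\Xi(t_i))_{i\leq n}$.
\end{theorem}

\begin{proof}
Fix a sequence $\rho\to0$. By Corollary~\ref{cor:env} and Skorokhod's representation theorem, there are copies $(Q^\rho,V^\rho,(\Lambda_R^\rho)_R)$ that converge almost surely to $(Q,V,(\Lambda_R)_R)$. Choose measurably bases $M^\rho\to M$ of $\Lambda_I^\rho$ and $\Lambda_I$, and take an independent uniform $\theta\in[0,1)^d$. Let $\mathscr F$ be a bounded fundamental cell of $\sL$, and define $q^\rho\in\rho^{1-d}Q^\rho+\mathscr F$ by
\[
 (\sL-q^\rho)K(V^\rho)D_\rho=(\Z^d+\theta)M^\rho.
\]
Given $(Q^\rho,V^\rho)$, the point $q^\rho$ is uniform on this cell. So the density of $(\rho^{d-1}q^\rho,V^\rho)$ is an average of translates of $f_{\rm in}$ by vectors of length $O(\rho^{d-1})$, and it tends to $f_{\rm in}$ in $L^1$. We may therefore start the billiard from $(q^\rho,V^\rho)$.

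We next build $\Xi$ from the limiting lattices. Start at $Q$ with $v_0=V$ and $P_0=I$, and let $(\xi_1,x_1)$ be the first hit of $((\Z^d+\theta)M,V,0)$. For $j\geq1$ put
\[
 P_j=R_{x_1}\cdots R_{x_j},\qquad v_j=VP_j,
\]
and let $(\xi_{j+1},x_{j+1})$ be the first hit of $(\Lambda_{P_j}\setminus\{0\},v_j,\pi_{v_j}(x_j))$. Since $x_j\in\partial_+(v_j)$ and $x_{j+1}\in\partial_-(v_j)$, consecutive facets differ. By Lemma~\ref{lem:arith}(i), the $P_j$ are therefore distinct.

Fix a reduced word of length $j$, which fixes $P_0,\dots,P_j$. The event that the first $j$ facets spell this word, and the first $j$ flights on that event, depend only on $Q,V,\theta$ and $\Lambda_{P_0},\dots,\Lambda_{P_{j-1}}$. The lattice $\Lambda_{P_j}$ is independent of these. By Lemma~\ref{lem:hit} and induction, all the first hits exist almost surely, the initial state has the stated density, and the transitions are given by \eqref{eq:k}. So we have constructed a copy of $\Xi$.

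Almost surely $K$ is continuous at every $VR$, $R\in\mathcal R$. Lemma~\ref{lem:stable} now shows, by induction on $j$, that for small $\rho$ the first $j$ collisions of the billiard are regular and lie on the same facets as those of $\Xi$, and that their times and impact points converge. Indeed, case (b) applies to the first flight. After the $j$th collision the velocity is $V^\rho P_j$ and the transformed centres form $\Lambda_{P_j}^\rho\to\Lambda_{P_j}$, so case (a) applies to the next flight.

Finally $T_j\to\infty$ by \eqref{eq:count}. Each $T_j$ with $j\geq1$ has a density, so almost surely it differs from every $t_i$. Hence $\Xi^\rho(t_i^\rho)\to\Xi(t_i)$ almost surely.
\end{proof}

\begin{remark}
We show below that $\Xi(t)$ has a $\sigma$-density. So the probabilities $\Prob\{\Xi^\rho(t_i)\in\mathcal D_i\text{ for all }i\}$ converge whenever the $\mathcal D_i$ have $\sigma$-null boundaries. The convergence is uniform on compact sets of times, because the times in Theorem~\ref{thm:limit} may vary with $\rho$ and $\Xi$ is almost surely continuous at each fixed time. This is the formulation in \cite[Theorem~6]{LM26}.
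\end{remark}

\section{The Markov process and its forward equation}\label{sec:markov}

\begin{proposition}\label{prop:markov}
The process $\Xi$ is a time-homogeneous Markov process.
\end{proposition}

\begin{proof}
The event $\{T_j\leq t<T_{j+1}\}$, and the path up to time $t$ on this event, are determined by the initial position and the first $j+1$ flights. Given these, the later flights are generated by \eqref{eq:k} from $(v_j,x_{j+1})$, which is part of $\Xi(t)$. So the conditional law of $\Xi(t+\cdot)$ is that of the process started at $\Xi(t)$. By \eqref{eq:count}, these events exhaust the probability space up to a null set.
\end{proof}

The collision operator of \cite{LM26}, written in terms of impact points, is
\begin{multline}\label{eq:C}
 [\mathcal C_{\cP}f](t,Q,V,\xi,x)=\int_{\partial_+(V)}f(t,Q,VR_{x'},0,x')\\
 \times\Phi_{0,V}\bigl(\xi,-\pi_V(x),\pi_V(x')\bigr)\,(V\cdot n_{x'})\,dA(x').
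\end{multline}

\begin{proposition}\label{prop:equation}
If $\Xi(0)$ has a $\sigma$-density $f_0$, then $\Xi(t)$ has a $\sigma$-density $f(t,\cdot)$ for every $t$. On bounded time intervals $f$ has an $L^1$ trace at $\xi=0$, the function $\mathcal C_{\cP}f$ is integrable, and
\begin{multline}\label{eq:duhamel}
 f(t,Q,V,\xi,x)=f_0(Q-tV,V,\xi+t,x)\\
 +\int_0^t[\mathcal C_{\cP}f](t-s,Q-sV,V,\xi+s,x)\,ds.
\end{multline}
In particular, $f$ satisfies \eqref{eq:GLB} in the sense of distributions.
\end{proposition}

\begin{proof}
For $J=J(t,Q,V,x)$, let $SJ$ be the right side of \eqref{eq:C} with $J$ in place of $f|_{\xi=0}$. We show by induction that $(T_j,Q_j,v_{j-1},x_j)$ has a density $J_j$ with respect to $dt\,dQ\,d\omega(V)\,dA_V(x)$. First,
\[
 J_1(t,Q,V,x)=f_0(Q-tV,V,t,x).
\]
The reflection $(V,x)\mapsto(VR_x,x)$ preserves $|V\cdot n_x|\,d\omega(V)\,dA(x)$. So, by \eqref{eq:k}, the tuple $(T_j,Q_j,v_j,\xi_{j+1},x_{j+1})$ has density $SJ_j$ with respect to $dt\,d\sigma$. Following this flight to its end gives
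\[
 J_{j+1}(t,Q,V,x)=\int_0^t[SJ_j](t-s,Q-sV,V,s,x)\,ds.
\]
Following it instead for time $s=t-T_j$ shows that, on $\{T_j\leq t<T_{j+1}\}$ with $j\geq1$, the state $\Xi(t)$ has density
\[
 \int_0^t[SJ_j](t-s,Q-sV,V,\xi+s,x)\,ds.
\]
On $\{t<T_1\}$ its density is $f_0(Q-tV,V,\xi+t,x)$.

Put $J=\sum_jJ_j$. By \eqref{eq:count}, $J$ and $SJ$ are integrable over bounded time intervals. Summing over $j$ gives \eqref{eq:duhamel} with $SJ$ in place of $\mathcal C_{\cP}f$. At $\xi=0$ the right side of that formula is $J_1+\sum_jJ_{j+1}=J$. More precisely, for $0<r<t$,
\[
 J(t,Q,V,x)-f(t-r,Q-rV,V,r,x)=\int_0^r[SJ](t-s,Q-sV,V,s,x)\,ds.
\]
The right side tends to zero in $L^1$ on bounded time intervals as $r\to0$. By continuity of translation in $L^1$, the trace of $f$ at $\xi=0$ is $J$. Thus $SJ=\mathcal C_{\cP}f$, which proves \eqref{eq:duhamel}. In the coordinates $(t,Q-tV,V,\xi+t,x)$, that formula expresses $f$ as an indefinite integral of $\mathcal C_{\cP}f$ in $t$, and \eqref{eq:GLB} follows.
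\end{proof}

Theorem~\ref{thm:limit} and Propositions~\ref{prop:markov} and~\ref{prop:equation} together prove Theorem~\ref{thm:main}.

\begin{thebibliography}{Mor05}

\bibitem[CG10]{CG10}
E.~Caglioti and F.~Golse.
\newblock On the Boltzmann--Grad limit for the two dimensional periodic Lorentz gas.
\newblock {\em J. Stat. Phys.}, 141:264--317, 2010.

\bibitem[DM93]{DM93}
S.~G. Dani and G.~A. Margulis.
\newblock Limit distributions of orbits of unipotent flows and values of quadratic forms.
\newblock {\em Adv. Soviet Math.}, 16(1):91--137, 1993.

\bibitem[EE11]{EE11}
P.~Ehrenfest and T.~Ehrenfest.
\newblock Begriffliche Grundlagen der statistischen Auffassung in der Mechanik.
\newblock In {\em Encyklop\"adie der mathematischen Wissenschaften}, Band IV, Art.~32. Teubner, Leipzig, 1911.

\bibitem[Gal69]{Gal69}
G.~Gallavotti.
\newblock Divergences and the approach to equilibrium in the Lorentz and the wind-tree models.
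\newblock {\em Phys. Rev.}, 185:308--322, 1969.

\bibitem[HM79]{HM79}
R.~E. Howe and C.~C. Moore.
\newblock Asymptotic properties of unitary representations.
\newblock {\em J. Funct. Anal.}, 32:72--96, 1979.

\bibitem[Kal02]{Kal02}
O.~Kallenberg.
\newblock {\em Foundations of Modern Probability}.
\newblock Springer, second edition, 2002.

\bibitem[Lor05]{Lor05}
H.~A. Lorentz.
\newblock Le mouvement des \'electrons dans les m\'etaux.
\newblock {\em Arch. N\'eerl.}, 10:336--371, 1905.

\bibitem[LM26]{LM26}
C.~Lutsko and J.~Marklof.
\newblock Loss of memory in the periodic Ehrenfest model with small polyhedral scatterers.
\newblock arXiv:2609.04371, 2026.

\bibitem[Mar10]{Mar10}
J.~Marklof.
\newblock Horospheres and Farey fractions.
\newblock {\em Contemp. Math.}, 532:97--106, 2010.

\bibitem[MS10]{MS10}
J.~Marklof and A.~Str\"ombergsson.
\newblock The distribution of free path lengths in the periodic Lorentz gas and related lattice point problems.
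\newblock {\em Ann. of Math.}, 172:1949--2033, 2010.

\bibitem[MS11]{MS11}
J.~Marklof and A.~Str\"ombergsson.
\newblock The Boltzmann--Grad limit of the periodic Lorentz gas.
\newblock {\em Ann. of Math.}, 174:225--298, 2011.

\bibitem[MS14]{MS14}
J.~Marklof and A.~Str\"ombergsson.
\newblock Power-law distributions for the free path length in Lorentz gases.
\newblock {\em J. Stat. Phys.}, 155:1072--1086, 2014.

\bibitem[Mor05]{Mor05}
D.~W. Morris.
\newblock {\em Ratner's Theorems on Unipotent Flows}.
\newblock University of Chicago Press, 2005.

\bibitem[Rat83]{Rat83}
M.~Ratner.
\newblock Horocycle flows, joinings and rigidity of products.
\newblock {\em Ann. of Math.}, 118:277--313, 1983.

\bibitem[Rat91]{Rat91}
M.~Ratner.
\newblock On Raghunathan's measure conjecture.
\newblock {\em Ann. of Math.}, 134:545--607, 1991.

\bibitem[RT06]{RT06}
V.~V. Ryzhikov and J.-P. Thouvenot.
\newblock Disjointness, divisibility, and quasi-simplicity of measure-preserving actions.
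\newblock {\em Funct. Anal. Appl.}, 40:237--240, 2006.

\bibitem[Sha96]{Sha96}
N.~A. Shah.
\newblock Limit distributions of expanding translates of certain orbits on homogeneous spaces.
\newblock {\em Proc. Indian Acad. Sci. Math. Sci.}, 106:105--125, 1996.

\bibitem[Sha09]{Sha09}
N.~A. Shah.
\newblock Unipotent flows on products of $\SL(2,K)/\Gamma$'s.
\newblock {\em S\'eminaires et Congr\`es}, Soc. Math. France, 2009.

\bibitem[Sie45]{Sie45}
C.~L. Siegel.
\newblock A mean value theorem in geometry of numbers.
\newblock {\em Ann. of Math.}, 46:340--347, 1945.

\bibitem[Wie39]{Wie39}
N.~Wiener.
\newblock The ergodic theorem.
\newblock {\em Duke Math. J.}, 5:1--18, 1939.

\bibitem[Wit85]{Wit85}
D.~Witte.
\newblock Rigidity of some translations on homogeneous spaces.
\newblock {\em Invent. Math.}, 81:1--27, 1985.

\end{thebibliography}
\end{document}
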